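\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pro}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Mod}{\mathfrak M}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title{The transfinite diameter of the standard cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Brown has bounded the Gram determinants of a family of period integrals in terms of a transfinite diameter, and has asked whether such a method can improve as the dimension grows. In this paper we treat the full family of integrals over the standard cell of $\Mod_{0,n}$, filtered by degree in the ratios of cell-forms. We show that the logarithm of its transfinite diameter has exact order $-n^2\log n$, whereas the denominators contribute $O(n^2)$. The inequality in Brown's criterion therefore holds for all large $n$, with a margin tending to infinity. We also find the order of the essential minimum of the height on the algebraic points whose conjugates all lie in the standard cell.
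\end{abstract}
\maketitle

\noindent Mathematics Subject Classification: 11J72, 11M32, 14H10, 11G50

\section{Introduction}

Let $n\ge5$ and $\ell=n-3$. The moduli space $\Mod_{0,n}$ of $n$ ordered points $(0,t_1,\ldots,t_\ell,1,\infty)$ on the projective line contains the standard cell $X=\{0<t_1<\cdots<t_\ell<1\}$. Adding to $\Mod_{0,n}$ the divisors which bound $X$ gives an affine scheme $\Mod_{0,n}^\delta$, whose ring of functions is generated by $n(n-3)/2$ cross-ratios $u_{ij}$, the dihedral coordinates. By a theorem of Brown \cite{Br1}, the integrals
\begin{equation}\label{mellin}
\int_X\prod u_{ij}^{s_{ij}}\ \omega,\qquad \omega=dt_1\cdots dt_\ell,\quad s_{ij}\in\Z_{\ge0},
\end{equation}
are $\Q$-linear combinations of multiple zeta values of weight at most $\ell$, including the number $1$ in weight $0$. For $n=5$ they form the five-parameter family of Rhin and Viola for $\zeta(2)$ \cite{RV}. The classical irrationality proofs select one line in the space of exponents $s_{ij}$; see \cite{Br2}.

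On the other hand, one can use all the exponents together. Let $\M$ be a free $\Z$-module of polynomials in the $u_{ij}$, with basis $F_1,\ldots,F_N$, and put
\begin{equation}\label{tdef}
t(\M)=\sup_{x_1,\ldots,x_N\in X}\big|\det\big(F_i(x_j)\big)\big|.
\end{equation}
The Gram determinant $\det(\int_XF_iF_j\,\omega)$ is positive and at most $t(\M)^2$. If $\mathrm{den}(\M)$ is the determinant of a matrix which clears the denominators of the Gram matrix, then the inequality
\begin{equation}\label{crit}
t(\M)^2\,\mathrm{den}(\M)<1
\end{equation}
leads to small non-zero integral linear forms in the periods. This is the criterion of \cite{Br3}, which extends a one-variable criterion of Zudilin \cite{Zu}.

Zudilin remarked that no further gain should be expected in higher dimension, because a cube has the same transfinite diameter as an interval. Brown asked whether there is a method which improves with the dimension. His computations on $\Mod_{0,5}$ led him to suggest that (\ref{crit}) might be one. For moduli spaces, this raises two problems:
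\begin{enumerate}
\item Estimate the transfinite diameter of $X$ for the full family (\ref{mellin}) as $n$ grows.
\item Decide whether (\ref{crit}) holds for this family in high dimension.
\end{enumerate}
We solve both problems for the filtration by cell-forms described below.

Let us be clear about what is not proved. Inequality (\ref{crit}) implies the irrationality of a given number only when all the periods are polynomials in that number. The number of periods of $\Mod_{0,n}$ grows with $n$, so we obtain no new irrational number. The strong form of Brown's question, which asks for a method applicable to an individual period of high weight, remains open.

\subsection{Main results}

\subsubsection{Ratios of cell-forms.}
Each cyclic order $\gamma$ on the marked points has a cell-form $\omega_\gamma$ \cite{BCS}. Let $\delta$ be the standard order, and put $f_\gamma=\pm\omega_\gamma/\omega_\delta$. We write $\M_k$ for the $\Z$-span of the products of $k$ of these functions, and $N_k$ for its rank. The $\M_k$ form an increasing filtration which exhausts $\Z[u_{ij}]$, so no choice of parameters is involved.

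\subsubsection{The transfinite diameter.}
Put $\tau_{n,k}=t(\M_k)^{1/(kN_k)}$. In the language of \cite{Br3}, $\limsup_k\tau_{n,k}$ is the supremal transfinite diameter for the exponents $kN_k$. Our main result is the following (theorem \ref{upper} and proposition \ref{lower}).

\vspace{.2cm}
\noindent{\bf Theorem.} {\it For all sufficiently large $n$ and all $k\ge1$,}
$$(5n)^{-n^2/2}\le\tau_{n,k}\le n^{-n^2/16}.$$

The smallness comes from the number of parameters. If only $r$ of the ratios $f_\gamma$ are used, the corresponding quantity is at least $(5n)^{-rn}$. In particular, passing from a single cellular family to the full family multiplies the exponent by a factor of order at least $n$.

\subsubsection{The determinant criterion.}
The denominators are controlled by orders of poles, and this gives the solution of the second problem (theorem \ref{criterion}).

\vspace{.2cm}
\noindent{\bf Theorem.} {\it For all sufficiently large $n$ and all $k\ge1$,}
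$$\big(t(\M_k)^2\,\mathrm{den}(\M_k)\big)^{1/(kN_k)}\le\big(9\,n^{-1/8}\big)^{n^2}<1 .$$

\subsubsection{Totally positive points.}
The cell-forms define a projective embedding of $\Mod_{0,n}$, and hence a height $h$. Call an algebraic point \emph{totally positive} if all its conjugates lie in $X$. Let $\mu_n^+$ be the infimum of the $H$ for which the totally positive points with $h\le H$ are Zariski dense. We prove the following in theorem \ref{heights}.

\vspace{.2cm}
\noindent{\bf Theorem.} {\it For all sufficiently large $n$,
$$\tfrac1{16}\,n^2\log n\le\mu_n^+\le\tfrac12\,n^2\log(5n).$$
The totally real points of height $O(n\log n)$ are Zariski dense.}

\vspace{.2cm}
The paper has three further sections. In \S2 we study the modules $\M_k$ and bound their rank from below. In \S3 we approximate the generators of $\M_k$ on $X$ by a space of much smaller dimension. In \S4 we deduce the three theorems.

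\subsection{Relation to earlier work}
There are special lines of exponents along which the decay exceeds the denominators by a factor of order $\log n$; they underlie the work of Sorokin \cite{So} and of Ball and Rivoal \cite{BR}. These are single, carefully chosen integrals. They give no bound for (\ref{tdef}), which averages over a whole module. For the full family, the closest earlier work known to us is the study of $n=5$ in \cite{Br3}. One-variable Hankel determinants have recently been used to prove that $\zeta(5)$ is irrational; see \cite{FLSZ} for an account of Fauzan's proof and a further application. Our theorem on heights is in the spirit of Schinzel's theorem on totally real numbers \cite{Sc}.

Several ideas in the proofs are borrowed. The expansion of Arnol'd's forms as sums of cell-forms is due to Brown, Carr and Schneps \cite{BCS}. The separation of pairs of points into near and far ones follows the multipole method of Greengard and Rokhlin \cite{GR}. The efficiency of dimension counts in many variables is exploited in \cite{CDT}. The reduction of poles in \S\ref{densec} adapts an argument of Abbott, Kedlaya and Roe \cite{AKR}.

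\section{The filtered ring associated to the standard cell}

Let $\overline\Mod_{0,n}$ be the stable compactification, which is smooth and projective over $\Z$. Its boundary $D$ is the union of the divisors $D_I$ on which the points indexed by $I$ come together. Write $D=A\cup B$, where $B$ is the union of those $D_I$ for which $I$ is a cyclic interval, and $A$ is the union of the others.

We use the following facts from \cite{Br1}. The scheme $\Mod_{0,n}^\delta=\overline\Mod_{0,n}\setminus A$ is affine with ring $\Z[u_{ij}]$. The closure of $X$ in $\Mod_{0,n}^\delta(\R)$ is a compact manifold with corners, with boundary in $B$. The integral over $X$ of a regular $\ell$-form on $\Mod^\delta_{0,n}$ defined over $\Q$ is a $\Q$-linear combination of multiple zeta values of weight at most $\ell$.

\subsection{Ratios of cell-forms}
Represent the marked points $z_1,\ldots,z_n$ by vectors $v_1,\ldots,v_n$ in the plane. Put $[ij]=\det(v_i,v_j)$, with indices taken modulo $n$.

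\begin{defn}
For a cyclic order $\gamma$ on $\{1,\ldots,n\}$, let
\begin{equation}\label{fdef}
f_\gamma=\pm\prod_{i=1}^n\frac{[i,i+1]}{[\gamma(i),\gamma(i+1)]},
\end{equation}
with the sign which makes it positive on $X$. A \emph{monomial of degree $k$} is a product of $k$ such functions. The $\Z$-span of these monomials is $\M_k$.
\end{defn}

The right-hand side of (\ref{fdef}) is unchanged by rescaling any $v_i$, and by the action of $\mathrm{GL}_2$. For a sequence of finite points, put $\langle y_0,\ldots,y_r\rangle=\prod_{j=1}^r(y_j-y_{j-1})^{-1}$. In the coordinates $(0,t_1,\ldots,t_\ell,1,\infty)$ we cut $\gamma$ open at $\infty$, and then
$$\omega_\gamma=\langle\gamma\rangle\,\omega,\qquad f_\gamma=\pm\langle\gamma\rangle/\langle\delta\rangle .$$
In particular $f_\gamma$ is a unit on $\Mod_{0,n}$ over $\Z$.

\begin{lem}\label{basic}
We have $0<f_\gamma\le1$ on $X$. The function $f_\gamma$ has no pole along $B$, and has poles of order at most $n/2-1$ along $A$.
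\end{lem}

\begin{proof}
Place the points on the unit circle, so that $|[ij]|$ may be replaced by the length of a chord. Suppose that two sides of the inscribed polygon $\gamma$ cross. Reversing the path between them replaces the diagonals of a cyclic quadrilateral by two opposite sides. By Ptolemy's theorem this decreases the product of the side lengths. The product is therefore least for the convex polygon $\delta$, which proves the first claim.

When the points indexed by $I$ collide along a path transversal to $D_I$, the bracket $[ij]$ has order $1$ if $i,j\in I$, and order $0$ otherwise. Let $c_\gamma$ be the number of sides of $\gamma$ joining $I$ to its complement. Then $\gamma$ has $|I|-c_\gamma/2$ sides inside $I$, so that
$$\ord_{D_I}f_\gamma=(c_\gamma-c_\delta)/2.$$
We always have $2\le c_\gamma,c_\delta\le n$, and $c_\delta=2$ when $I$ is an interval.
\end{proof}

Since $f_\delta=1$, we have $\M_k\subset\M_{k+1}$. If $\gamma$ is obtained from $\delta$ by reversing $i+1,\ldots,j$, the Pl\"ucker relation gives
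$$1-f_\gamma=\frac{[i,j+1][i+1,j]}{[i,j][i+1,j+1]}=u_{ij}.$$
Together with lemma \ref{basic}, this shows that $\bigcup_k\M_k=\Z[u_{ij}]$.

\begin{example}
For $n=5$ and $\gamma=(13524)$, the function $f_\gamma$ vanishes to order $1$ on each side of the pentagon $X$. It is the product of the five dihedral coordinates, namely the function $xy(1-x)(1-y)/(1-xy)$ which occurs in Beukers' integrals for $\zeta(2)$.
\end{example}

\subsection{The rank of $\M_k$}

\begin{prop}\label{rank}
We have $\ \ell!\,k^\ell\le N_k\le(kn^2+1)^\ell$.
\end{prop}

\begin{proof}
Let $\Delta$ be the product of the differences of the finite marked points. Multiplication by $(\Delta\langle\delta\rangle)^k$ maps $\M_k$ into the polynomials of degree at most $kn^2$ in $t_1,\ldots,t_\ell$. This gives the upper bound.

For the lower bound we use the following case of the shuffle identity of \cite{BCS}:
\begin{equation}\label{insert}
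\frac{\langle y_0,\ldots,y_r\rangle}{t-y_a}=\sum_{j=a}^r\langle y_0,\ldots,y_j,t,y_{j+1},\ldots,y_r\rangle .
\end{equation}
To check it, divide by $\langle y_0,\ldots,y_r\rangle$. The $j$-th term becomes $(t-y_j)^{-1}-(t-y_{j+1})^{-1}$ for $j<r$, and $(t-y_r)^{-1}$ for $j=r$, so the sum telescopes.

Let $E_i=\{0,1,t_1,\ldots,t_{i-1}\}$. Starting from $\langle0,1\rangle=1$ and applying (\ref{insert}) repeatedly, we see that $\prod_i(t_i-e_i)^{-1}$ is a sum of functions $\langle\gamma\rangle$ for every choice of $e_i\in E_i$. Hence $\langle\delta\rangle^k\M_k$ contains every product $\phi_1\cdots\phi_\ell$ in which $\phi_i$ is one of the $ik+1$ functions
$$t_i^{-k},\qquad t_i^{a-k}(t_i-e)^{-a}\quad(e\in E_i\setminus\{0\},\ 1\le a\le k).$$
The orders of their poles show that these functions are linearly independent over $\Q(t_1,\ldots,t_{i-1})$. By induction on $\ell$, the products are linearly independent over $\Q$. Thus $N_k\ge\prod_i(ik+1)$.
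\end{proof}

\section{Polygons and approximation}

This section is devoted to the proof of the following result.

\begin{thm}\label{approx}
For all sufficiently large $n$ and all $k\ge1$, there is a real vector space $\E$ of functions on $X$, of dimension at most $0.99^{\ell}N_k$, such that every monomial of degree $k$ differs from an element of $\E$ by at most
$$\varepsilon=\exp\Big(-\big(\tfrac1{15}-o(1)\big)kn^2\log n\Big)$$
at every point of $X$.
\end{thm}

Here and below, $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$ and are uniform in $k$.

We shall locate each marked point with respect to a small subset of the others, in such a way that almost every bracket has one dominant term. Because the points are ordered, only $e^{o(n)}$ combinatorial situations occur. Put
$$s=\lceil\log n\rceil,\qquad R=n/(\log n)^5,\qquad M=\lfloor kn^2/15\rfloor .$$

\subsection{Skeletons and types}
Fix a set $\Sigma_0$ of $s$ indices which cuts $\Z/n\Z$ into \emph{blocks} $I=\{a,a+1,\ldots,b-1\}$, each with at most $2n/s$ elements. Here $a,b$ are consecutive elements of $\Sigma_0$. Given a point of $X$, we write $\overline I$ for the closed arc of $\Pro^1(\R)$ running from $z_a$ to $z_b$.

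For each block $I$, choose a real projective coordinate $x$ with $x(z_a)=0$ and $x(z_b)=\infty$ which is positive inside $\overline I$. The other points of $\Sigma_0$ then have coordinates $-c_1,\ldots,-c_{s-2}$, with $0<c_1<\cdots<c_{s-2}$. On the other $s-1$ arcs, $|x|$ ranges over the intervals
\begin{equation}\label{ranges}
[0,c_1],\ [c_1,c_2],\ \ldots,\ [c_{s-2},\infty].
\end{equation}

\begin{defn}
An index $i\in I\setminus\{a\}$ is \emph{thick} if $x(z_i)\in[c_r/R,\,c_rR]$ for some $r$, and \emph{thin} otherwise.

If $i$ is thin, then $x(z_i)$ lies in exactly one of the intervals (\ref{ranges}). The corresponding block is the \emph{opposite block} of $i$.

If $i$ is thick, let $h$ be the integer such that $x(z_i)\in[(1+1/R)^h,(1+1/R)^{h+1})$. The \emph{centre} $c(i)$ is the first thick index of $I$ whose coordinate lies in this interval.

The \emph{skeleton} $\Sigma$ consists of $\Sigma_0$ and all the centres. The \emph{type} of the point of $X$ is the function which assigns to each $i\notin\Sigma_0$ its opposite block or its centre.
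\end{defn}

\begin{lem}\label{types}
We have $|\Sigma|=O(n/\log^2n)$, and the number of types is $e^{o(n)}$.
\end{lem}

\begin{proof}
Each interval $[c_r/R,c_rR]$ meets $O(R\log R)$ of the intervals used to define centres. Summing over $r$ and over the blocks, we find $O(s^2R\log R)=O(n/\log^2n)$ centres.

In a given block, the endpoints of all these intervals cut the positive axis into $O(sR\log R)$ pieces. Indices whose coordinates lie in the same piece are consecutive, and have the same centre or the same opposite block. A type is therefore determined by $O(n/\log^2n)$ break points and equally many values, each chosen among at most $2n$ possibilities. This gives $e^{O(n/\log n)}$ types.
\end{proof}

Now fix a type. We send three points of $\Sigma_0$ to $\infty,0,1$, and represent the points of $\Sigma$ by the vectors $(1,0)$, $(0,1)$, $(1,1)$ and $(y_\alpha,1)$. For $i\notin\Sigma$, belonging to the block which runs from $a$ to $b$, we scale $v_i$ so that
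\begin{equation}\label{frame}
v_i=\begin{cases}v_a+w_iv_b&\text{if $i$ is thin,}\\ v_{c(i)}+w_iv_b&\text{if $i$ is thick.}\end{cases}
\end{equation}
This defines $|\Sigma|-3$ functions $y_\alpha$ and $n-|\Sigma|$ non-vanishing functions $w_i$, that is, $\ell$ functions in all. Every bracket $[ij]$ is a polynomial of degree at most $1$ in the $y$'s and at most $2$ in the $w$'s.

\subsection{Near and far pairs}

\begin{defn}
A pair $\{i,j\}$ is \emph{near} if $i$ and $j$ lie in the same block, or if one of them is thin and the other lies in its opposite block. Otherwise it is \emph{far}.
\end{defn}

There are at most $4n^2/s$ near pairs.

\begin{lem}\label{far}
For a far pair $e=\{i,j\}$, we can write
$$[ij]=L_e\,(1+\epsilon_{1,e}+\epsilon_{2,e}),\qquad|\epsilon_{1,e}|\le2/R,\quad|\epsilon_{2,e}|\le1/R^2,$$
at all points of the given type. The three expressions depend only on the type, and have the following form.
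\begin{itemize}
\item $L_e$ is a non-zero bracket of two skeleton points, multiplied by $1$, $w_i$, $w_j$ or $w_iw_j$.
\item $\epsilon_{1,e}$ is a sum of at most two terms, each a ratio of two skeleton brackets multiplied by $w_i^{\pm1}$ or $w_j^{\pm1}$.
\item $\epsilon_{2,e}$ is zero, or a ratio of two skeleton brackets multiplied by $w_i^{\pm1}w_j^{\pm1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $I$ and $J$ be the blocks of $i$ and $j$. We first show that $v_i=p+p'$, where $p,p'$ are the two terms of (\ref{frame}) in a suitable order, and
\begin{equation}\label{dominate}
|\det(p',v)|\le R^{-1}|\det(p,v)|
\end{equation}
for every vector $v$ representing a point $z\in\overline J$. If $i\in\Sigma$ we simply take $p=v_i$ and $p'=0$.

Suppose that $i\notin\Sigma$, and write (\ref{frame}) as $v_i=v_c+w_iv_b$. The ratio $\rho(z)=w_i\det(v_b,v)/\det(v_c,v)$ is the M\"obius function with a zero at $z_b$, a pole at $z_c$ and the value $-1$ at $z_i$. Thus
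$$\rho(z)=-\frac{x(z_i)-x(z_c)}{x(z)-x(z_c)} .$$
On $\overline J$ we have $x(z)\le0$ or $x(z)=\infty$.

If $i$ is thick, then $0<x(z_i)-x(z_c)\le x(z_c)/R$, and so $|\rho|\le1/R$ on $\overline J$.

If $i$ is thin, then $|\rho(z)|=x(z_i)/|x(z)|$. Since $J$ is not the opposite block, its interval in (\ref{ranges}) lies entirely above $Rx(z_i)$ or entirely below $x(z_i)/R$. Hence $|\rho|\le1/R$ on all of $\overline J$, or $|\rho|\ge R$ on all of $\overline J$. Which case occurs is determined by the position of $J$ relative to the opposite block, and so by the type. This proves (\ref{dominate}).

In the same way $v_j=q+q'$, with $|\det(v,q')|\le R^{-1}|\det(v,q)|$ for all $v$ representing points of $\overline I$. The non-zero vectors among $p,p'$ represent points of $\overline I$, and those among $q,q'$ represent points of $\overline J$. Setting $L_e=\det(p,q)$, we obtain
$$|\det(p',q)|\le R^{-1}|L_e|,\qquad|\det(p,q')|\le R^{-1}|L_e|,\qquad|\det(p',q')|\le R^{-2}|L_e|.$$
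Since $[ij]\ne0$, it follows that $L_e\ne0$. The lemma holds with
$$\epsilon_{1,e}=\frac{\det(p',q)+\det(p,q')}{L_e},\qquad\epsilon_{2,e}=\frac{\det(p',q')}{L_e}.\qedhere$$
\end{proof}

\subsection{Truncated expansions}

\begin{proof}[Proof of theorem \ref{approx}]
{\it Step 1. The approximation.} Put $P=\prod_i[i,i+1]$. A monomial of degree $k$ has the form
$$F=\pm P^k\prod_e[e]^{-a_e},\qquad0\le a_e\le k,\qquad\sum_ea_e=kn,$$
where $e$ runs through all pairs. At a point of a given type, consider the following function of a complex variable $\zeta$:
$$F(\zeta)=\pm P^k\prod_{e\ \mathrm{near}}[e]^{-a_e}\prod_{e\ \mathrm{far}}L_e^{-a_e}\big(1+\zeta\epsilon_{1,e}+\zeta^2\epsilon_{2,e}\big)^{-a_e}.$$
Then $F(1)=F$. We may assume that $R\ge10$. For $|\zeta|\le R/5$, lemma \ref{far} gives $|\zeta\epsilon_{1,e}+\zeta^2\epsilon_{2,e}|\le1/2$. Hence $F(\zeta)$ is holomorphic on this disc, and by lemma \ref{basic} it satisfies
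$$|F(\zeta)|\le3^{kn}|F(1)|\le3^{kn}.$$
Let $F^*$ be the sum of its Taylor coefficients of order less than $M$. Cauchy's inequalities give
$$|F-F^*|\le2\cdot3^{kn}(5/R)^M=\exp\Big(-\big(\tfrac1{15}-o(1)\big)kn^2\log n\Big).$$

\vspace{.1cm}
\noindent{\it Step 2. The approximants of one type.} Let $W$ be the product of the brackets of all pairs of distinct skeleton points, and put
$$Q=P^{-k}\,W^{M+kn}\prod_{e\ \mathrm{near}}[e]^k .$$
This non-vanishing function depends on the type, but not on $F$. Define the \emph{length} of a Laurent monomial in the $w$'s to be the sum of the absolute values of its exponents.

The coefficient of $\zeta^m$ in $\prod_e(1+\zeta\epsilon_{1,e}+\zeta^2\epsilon_{2,e})^{-a_e}$ is a sum of terms of length at most $m$, each with at most $m$ skeleton brackets in its denominator. The product of the $L_e^{-a_e}$ has length at most $2kn$, and has at most $kn$ skeleton brackets in its denominator. The near pairs contribute to $QF^*$ the polynomial $\prod[e]^{k-a_e}$, whose degree in the $w$'s is at most $8kn^2/s$.

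It follows that $QF^*$ is a polynomial of degree at most $kn^4$ in the $y$'s, and a Laurent polynomial in the $w$'s whose monomials have length at most
$$M'=\lfloor M+2kn+8kn^2/s\rfloor=\big(\tfrac1{15}+o(1)\big)kn^2 .$$
Put $\sigma=|\Sigma|-3$ and $r=\ell-\sigma$. On the points of the given type, the functions $F^*$ therefore span a space of dimension at most
$$2^r\binom{M'+r}{r}(kn^4+1)^\sigma\le n^{4\sigma}\,\frac{\big((\frac2{15}+o(1))kn^2\big)^\ell}{\ell!}.$$
Here we have used the inequalities
$$\binom{M'+r}{r}\le\frac{(M'+r)^r}{r!},\qquad\frac1{r!}\le\frac{n^\sigma}{\ell!},\qquad kn^4+1\le n^3\cdot\frac{kn^2}{15}.$$

\vspace{.1cm}
\noindent{\it Step 3. Summing over the types.} Extend the functions of each of these spaces by zero to the points of the other types, and let $\E$ be the sum of the resulting spaces. By lemma \ref{types}, both $n^{4\sigma}$ and the number of types are $e^{o(n)}$. By proposition \ref{rank} and the inequality $\ell!\ge(\ell/e)^\ell$,
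$$\frac{\dim\E}{N_k}\le e^{o(n)}\,\frac{\big((\frac2{15}+o(1))n^2\big)^\ell}{\ell!^2}\le\Big(\frac{2e^2}{15}+o(1)\Big)^\ell .$$
Since $2e^2/15<0.986$, this is at most $0.99^\ell$ for large $n$.
\end{proof}

\begin{rem}
The near factors are never expanded. This is why the estimate is uniform up to the boundary of $X$, however closely the points of a block approach each other. The thin indices are needed for configurations such as geometric progressions, in which almost no point is close to a point of the skeleton.
\end{rem}

\section{Explicit bounds for diameters, heights and denominators}

\subsection{The upper bound for the transfinite diameter}

\begin{thm}\label{upper}
For all sufficiently large $n$ and all $k\ge1$, we have $\tau_{n,k}\le n^{-n^2/16}$.
\end{thm}

\begin{proof}
Write $N=N_k$, and choose linearly independent monomials $G_1,\ldots,G_N$ of degree $k$. They generate a submodule of finite index in $\M_k$. So $\det(G_i(x_j))$ is a fixed non-zero integer multiple of the determinant in (\ref{tdef}), and it suffices to bound the former.

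By lemma \ref{basic}, the entries of $(G_i(x_j))$ lie in $[0,1]$, so its singular values are at most $N$. By theorem \ref{approx}, this matrix is the sum of a matrix of rank at most $0.99^\ell N$ and a matrix of norm at most $N\varepsilon$. Hence at least $(1-0.99^\ell)N$ of its singular values are at most $N\varepsilon$, and
$$\frac{\log t(\M_k)}{N}\le\log N+(1-0.99^\ell)\log\varepsilon .$$
Proposition \ref{rank} gives $\log N\le3kn\log n$. The right-hand side is therefore at most $-(\frac1{15}-o(1))kn^2\log n$.
\end{proof}

\subsection{Totally positive points and the lower bound}
Let $\mathcal T$ be the set of configurations $(T_0,\ldots,T_{\ell+1},\infty)$ with
$$T_0=0,\qquad T_i=5i+\xi_i+\xi_i^{-1}\quad(1\le i\le\ell),\qquad T_{\ell+1}=5(\ell+1),$$
where the $\xi_i$ are roots of unity. This set is Zariski dense, stable under Galois conjugation, and contained in $X$. The differences $T_j-T_i$ for $i<j$ are algebraic integers whose conjugates all lie in $(0,5n]$.

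\begin{prop}\label{lower}
We have $\tau_{n,k}\ge(5n)^{-n^2/2}$. If $\M$ is the module of polynomials of degree at most $k$ in $r$ given ratios $f_\gamma$, with integer coefficients, and $N$ is its rank, then $t(\M)^{1/(kN)}\ge(5n)^{-rn}$.
\end{prop}

\begin{proof}
Let $\Delta$ be the product of the differences $T_j-T_i$, $i<j$, which occur in the denominator of at least one of the ratios under consideration. The number $m$ of factors is at most $n^2/2$ in the first case, and at most $rn$ in the second. For every $F$ in the module, $\Delta^kF$ takes algebraic integer values on $\mathcal T$.

Let $F_1,\ldots,F_N$ be a basis. By Zariski density, there are $x_1,\ldots,x_N\in\mathcal T$ with $\det(F_i(x_j))\ne0$. Then $\det(F_i(x_j))\prod_j\Delta(x_j)^k$ is a non-zero algebraic integer, so one of its conjugates has absolute value at least $1$. The conjugate points again lie in $\mathcal T$. The supremum in (\ref{tdef}) is thus at least $(5n)^{-mkN}$.
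\end{proof}

For an algebraic point $x$ of $\Mod_{0,n}$, let $h(x)$ be the absolute logarithmic Weil height of the projective point $(f_\gamma(x))_\gamma$.

\begin{thm}\label{heights}
For all sufficiently large $n$, we have $\frac1{16}n^2\log n\le\mu_n^+\le\frac12n^2\log(5n)$. The totally real points with $h\le2n\log n+O(n)$ are Zariski dense.
\end{thm}

\begin{proof}
On $\mathcal T$ the projective coordinates $\Delta f_\gamma$ are algebraic integers, with all conjugates at most $(5n)^{n^2/2}$ in absolute value. This gives the upper bound.

Suppose that the totally positive points with $h\le H$ are Zariski dense. Let $F_1,\ldots,F_N$ be a basis of $\M_1$, and choose $x_1,\ldots,x_N$ among these points so that $V=\det(F_i(x_j))\ne0$. Every conjugate of $V$ has absolute value at most $t(\M_1)$. At a finite place $v$, we have $|V|_v\le\prod_j\max_\gamma|f_\gamma(x_j)|_v$. The archimedean places contribute $0$ to $h(x_j)$, since $\max_\gamma f_\gamma=1$ on $X$. The product formula gives
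$$0\le\log t(\M_1)+NH,$$
and the lower bound follows from theorem \ref{upper}.

Finally, let $z_1,\ldots,z_n$ be distinct $p$-th roots of unity, where $p$ is a prime. These configurations are Zariski dense as $p$ varies. They define totally real points, because all their conjugates lie on a circle. The differences $z_i-z_j$ all generate the same ideal, so the $f_\gamma$ are units. Moreover
$$\max_\gamma|f_\gamma|\le2^n\prod_i\rho_i^{-1},\qquad\rho_i=\min_{j\ne i}|z_i-z_j|.$$
The mean of $|z_i-z_j|^{-1/2}$ over the conjugates is at most an absolute constant $C$, so the mean of $\rho_i^{-1/2}$ is at most $Cn$. By concavity of the logarithm, the mean of $\log\rho_i^{-1}$ is at most $2\log(Cn)$. Hence $h\le n\log2+2n\log(Cn)$.
\end{proof}

\subsection{Denominators}\label{densec}
Let $d_m=\mathrm{lcm}(1,\ldots,m)$, and recall that $d_m\le3^m$. We use the standard charts of $\overline\Mod_{0,n}$ attached to trivalent trees \cite{GHP}, \cite{DP}. They cover $\overline\Mod_{0,n}$, and each is an open subscheme of $\mathbb A^\ell_\Z$ in which the components of $D$ are coordinate hyperplanes.

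\begin{prop}\label{den}
There is a finitely generated group $\Lambda_n$ of $\Q$-linear combinations of multiple zeta values of weight at most $\ell$ with the following property. If $m\ge1$, and $\eta$ is an $\ell$-form on $\overline\Mod_{0,n}$ over $\Z$ with poles of order at most $m+1$ along $A$ and no other poles, then
$$d_m^{\,\ell}\int_X\eta\in\Lambda_n .$$
\end{prop}

\begin{proof}
Consider the complexes of Zariski sheaves $\K_m=\Omega^\bullet(\log D)(mA-B)$ on $\overline\Mod_{0,n}$ over $\Z$. The form $\eta$ is a global section of $\K_m^\ell$, so it has a class $[\eta]\in\HH^\ell(\K_m)$.

All the $\K_m$ have the same restriction to the affine variety $U=\Mod_{0,n}^\delta\otimes\Q$. Sections of $\K_0^{\ell-1}$ on $U$ are regular forms which pull back to zero on each component of $B$. By Stokes' theorem, integration over $X$ therefore defines compatible maps
$$\HH^\ell(\K_m)\longrightarrow\Gamma(U,\Omega^\ell)/d\,\Gamma(U,\K_0^{\ell-1})\longrightarrow\R .$$
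Let $\Lambda_n$ be the image of $\HH^\ell(\K_0)$. It is finitely generated, because $\overline\Mod_{0,n}$ is proper and the terms of $\K_0$ are coherent. It consists of combinations of multiple zeta values by Brown's theorem.

We claim that the cohomology sheaves of $\K_m/\K_0$ are killed by $d_m$, and vanish in degree $0$. Fix a point in one of the charts, and let $x_1,\ldots,x_r$ be the coordinates defining the components of $A$ through it. Write germs of $\K_m$ in the basis of exterior products of the forms $dx_j/x_j$, for the components of $D$ through the point, and $dx_j$, for the other coordinates.

For $i\le r$, each germ has a Laurent expansion in $x_i$. Its coefficients are again germs at the point, because a denominator which is invertible there remains so on setting $x_i=0$. Let $\pi_i$ be the operator which keeps the terms of degrees $-m,\ldots,-1$ in $x_i$. The $\pi_i$ are idempotents of the stalk of $\K_m$, and they commute with each other and with $d$. Their common kernel is the stalk of $\K_0$. The stalk of $\K_m/\K_0$ is thus the direct sum of the images of the operators $\pi_i\prod_{j<i}(1-\pi_j)$.

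The $i$-th image is a direct sum of subcomplexes on which the Lie derivative along $x_i\,\partial/\partial x_i$ acts by $-1,\ldots,-m$. Contraction with this vector field preserves these subcomplexes. By Cartan's formula, their cohomology is killed by $d_m$. In degree $0$ the cohomology is also torsion-free, so it vanishes. This proves the claim.

By the hypercohomology spectral sequence, $\HH^\ell(\K_m/\K_0)$ has a filtration with $\ell$ graded pieces, each killed by $d_m$. Hence $d_m^\ell[\eta]$ maps to zero in this group, and so comes from $\HH^\ell(\K_0)$.
\end{proof}

\subsection{The determinant criterion for $\Mod_{0,n}$}

\begin{thm}\label{criterion}
Let $q_k=d_{2kn}^{\,\ell}$. Then $q_k\int_XFG\,\omega\in\Lambda_n$ for all $F,G\in\M_k$, so that we may take $\mathrm{den}(\M_k)=q_k^{N_k}$. For all sufficiently large $n$ and all $k\ge1$,
$$\big(t(\M_k)^2\,\mathrm{den}(\M_k)\big)^{1/(kN_k)}\le\big(9\,n^{-1/8}\big)^{n^2}<1,$$
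and there exists $F\in\M_k$ for which the element $\lambda=q_k\int_XF^2\omega$ of $\Lambda_n$ satisfies
$$0<\lambda\le n^{-kn^2/9}.$$
\end{thm}

\begin{proof}
Each $t_i$ is a cross-ratio, so it has at most simple poles along $D$. It has none along $B$, since it is bounded on $X$. Therefore
$$\omega=t_1\cdots t_\ell\ \frac{dt_1}{t_1}\cdots\frac{dt_\ell}{t_\ell}$$
is regular on $\Mod_{0,n}^\delta$, and has poles of order at most $\ell+1$ along $A$. By lemma \ref{basic}, the poles of $FG\,\omega$ have order at most $(k+1)(n-2)\le2kn$. Proposition \ref{den} now gives the first assertion. Since $q_k\le9^{kn^2}$, the displayed inequality follows from theorem \ref{upper}.

For the last assertion, write $N=N_k$. The quadratic form $F\mapsto\int_XF^2\omega$ is positive definite on $\M_k\otimes\R$. As $\int_X\omega\le1$, its determinant satisfies
$$\det\Big(\int_XF_iF_j\,\omega\Big)=\frac1{N!}\int_{X^N}\det\big(F_i(x_j)\big)^2\,\omega^{\otimes N}\le t(\M_k)^2 .$$
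By Minkowski's theorem, some non-zero $F\in\M_k$ has $\int_XF^2\omega\le N\,t(\M_k)^{2/N}$. Using $\log N\le3kn\log n$, we obtain for large $n$
$$0<\lambda\le n^{3kn}\,9^{kn^2}\,n^{-kn^2/8}\le n^{-kn^2/9}.\qedhere$$
\end{proof}

\end{document}
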